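\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Su}{\mathsf{S}}
\newcommand{\Ob}{\Omega_{b}}
\newcommand{\OC}{\Omega_{C}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\VL}{\mathsf{V=L}}

\begin{document}
\title{Between Jordan and Zermelo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{Jordan realiser} writes any function of bounded variation as a difference of monotone functions. Normann and Sanders proved that Kleene's quantifier $\exists^{3}$ is S1-S9 computable from a Jordan realiser, $\exists^{2}$, and a well-ordering of $[0,1]$. We sharpen this to an equivalence: a Jordan realiser and a normal type two oracle compute $\exists^{3}$ \emph{if and only if} they compute a choice function for all sets of reals. Over $\ZF$, such an oracle therefore exists exactly when the reals can be well-ordered, and $\ZFC$ does not prove that there is a definable one.
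We also determine what remains without the well-ordering. Under projective determinacy, the canonical Jordan realiser and the functional for $\Pi^{1}_{2n-1}$-comprehension compute exactly the $\Delta^{1}_{2n+1}$ sets. In $\ZFC$, the canonical realiser and a Borel oracle cannot even decide whether a \emph{closed} set is empty. This separates the functionals $\Ob$ and $\OC$, which solves a problem of Normann and Sanders.
\end{abstract}

\maketitle

\section{Introduction: Jordan, Kleene, and Zermelo}\label{intro}
This paper identifies what must be added to the \emph{Jordan decomposition theorem} in order to compute \emph{Kleene's quantifier $\exists^{3}$}, and measures what can be computed without that addition. The present section gives the background and describes the results. Definitions are in Section \ref{prelim} and proofs in Section \ref{main}.

\medskip

First, Jordan showed in \cite{jordan} that any $f:[0,1]\to\R$ of bounded variation is a difference of two non-decreasing functions. In \cite{betwixt}, Normann and Sanders call a functional that finds such a pair from $f$ a \emph{Jordan realiser}, and study these functionals using Kleene's schemes S1-S9. Their main result is the following.

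\begin{thm}[{\cite[Theorem 3.12]{betwixt}}]\label{NS}
For any Jordan realiser $\J$ and any well-ordering $\prec$ of $[0,1]$, the combination of $\J$, $\prec$, and $\exists^{2}$ computes $\exists^{3}$.
\end{thm}

Write $\Su^{2}_{k}$ for the functional that decides $\Sigma^{1}_{k}$-formulas. By \cite{betwixt} and \cite[Theorem 4.6]{uncount}, a Jordan realiser and the Suslin functional $\Su^{2}_{1}$ compute $\Su^{2}_{2}$, and they compute $\exists^{3}$ if $\VL$. Theorem \ref{NS} was offered in response to the question whether the last result has a counterpart in $\ZFC$.

\medskip

Second, later work placed Jordan realisers among the \emph{structure functionals}, which decide emptiness for sets from a given class. The Jordan decomposition corresponds to $\Ob$, the functional for sets with at most one element \cite{basic}. Semi-continuous functions correspond to $\OC$, the functional for closed sets \cite{open}, and sets that are both $F_{\sigma}$ and $G_{\delta}$ are treated in \cite{ambi}. With $\exists^{2}$, both $\Ob$ and $\OC$ compute only hyperarithmetical reals \cite{basic,open}, so Theorem \ref{NS} needs \emph{some} additional oracle. We know of no earlier characterisation of the oracles that will do. Whether $\Ob$ computes $\OC$ is posed as a problem in \cite{open}, and we know of no earlier solution.

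\medskip

Third, we answer three questions raised by this work. The central one is as follows.
\begin{center}
\emph{Which type two oracles can replace the well-ordering in Theorem \ref{NS}?}
\end{center}
By Theorem \ref{mainthm}, for \emph{any} Jordan realiser $\J$ and normal $F$ of type two, $\J+F$ computes $\exists^{3}$ if and only if it computes a choice function for all sets of reals. Zermelo's construction then defines a well-ordering of $[0,1]$ from $\J$ and $F$. Thus the existence of a well-ordering is necessary as well as sufficient, provably in $\ZF$. In particular, $\VL$ cannot be dropped from the result on the Suslin functional, even if the latter is replaced by any other definable oracle (Corollary \ref{cohen}).

The remaining questions concern the \emph{canonical} Jordan realiser $\J_{0}$, given by the positive variation. Given $\exists^{2}$, it is computable in every other Jordan realiser.
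\begin{center}
\emph{How much comprehension does $\J_{0}$ add to $\Su^{2}_{k}$?}
\end{center}
Under projective determinacy ($\PD$), the sets computable in $\J_{0}+\Su^{2}_{k}$ are exactly the $\Delta^{1}_{m}$ sets, where $m$ is the least odd number above $k\geq 1$ (Theorem \ref{pd}). In $\ZFC$, the known step from $\Su^{2}_{1}$ to $\Su^{2}_{2}$ is the \emph{only} provable step up the hierarchy (Theorem \ref{collapse}).
\begin{center}
\emph{Without a well-ordering, does $\J_{0}$ at least compute $\exists^{3}$ on closed sets?}
\end{center}
It does not. With a Borel oracle, $\J_{0}$ cannot tell the empty set from a generic closed set (Theorem \ref{generic}). Hence $\Ob$ is strictly weaker than $\OC$, provably in $\ZFC$ (Corollary \ref{separate}).

\medskip

Finally, we note one limitation. In Theorem \ref{mainthm} the choice function is \emph{computable} in $\J+F$, while the well-ordering is only shown to be \emph{definable} from $\J$ and $F$. We do not know whether $\J+F$ must always compute a well-ordering as well.

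\section{Preliminaries}\label{prelim}
\subsection{Kleene's higher-order computability theory}
We use the following conventions.
\begin{enumerate}
\item[(I)] We work in $\ZFC$. Statements marked $(\ZF)$ are proved without choice, and further hypotheses are named where they are used.
\item[(II)] `Computable' refers to the schemes S1-S9 \cite{kleene,LN}. As in \cite{basic,open}, a partial type three functional is applied only to total arguments, and a call outside its domain diverges.
\end{enumerate}
A partial functional counts as computable if some index defines an extension of it. A set is \emph{semi-computable} if it is the exact domain of some index. We freely use Kleene's recursion and substitution theorems. An \emph{oracle} is a total type two functional that computes $\exists^{2}$. Finitely many type two functionals are always joined into one.

\subsection{Some higher-order notions}
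\subsubsection{Comprehension and structure functionals}
The functional $\exists^{2}$ decides whether $x\in\N^{\N}$ has a zero. For $k\geq 1$, $\Su^{2}_{k}$ is the characteristic function of a complete $\Sigma^{1}_{k}$ subset of $\N^{\N}$, and $\Su^{2}_{0}$ is $\exists^{2}$.

Sets are given by characteristic functions. More generally, we read $Y:\N^{\N}\to\N$ as the set $\{x:Y(x)\neq0\}$. Let $\Gamma$ be a class of subsets of $\N^{\N}$ with $\emptyset\in\Gamma$. The \emph{structure functional} $\Omega_{\Gamma}$ has domain $\Gamma$, and takes the value $0$ at $\emptyset$ and $1$ elsewhere. A \emph{selector} for $\Gamma$ is a functional $\Gamma\to\N^{\N}$ that sends each non-empty $X\in\Gamma$ to an element of $X$. We need three cases.
\begin{itemize}
\item For the sets with at most one element, $\Omega_{\Gamma}$ is called $\Ob$.
\item For the closed subsets of $2^{\N}$, $\Omega_{\Gamma}$ is called $\OC$.
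\item For the class of all sets, $\Omega_{\Gamma}$ is $\exists^{3}$ up to trivial recoding. A selector for this class is a \emph{choice functional}. This is essentially the operator $\nu$ of Hilbert and Bernays \cite[Supplement IV]{HB}.
\end{itemize}
Note that $\Ob$ computes the element of a singleton $X=\{x\}$, since $x(k)$ is the least $m$ with $\Ob(\{y\in X:y(k)=m\})=1$.

\subsubsection{Real functions and Jordan realisers}
We identify a real number with a canonical code in $\N^{\N}$, say its Dedekind cut. Using $\exists^{2}$, one recognises these codes and converts the other usual representations into them. A function $[0,1]\to\R$ is identified with the type two functional that returns the digits of its values, and returns $0$ off the codes. We fix an injection $\iota:\N^{\N}\to[0,1]$ such that $\iota$, its range, and its inverse are computable in $\exists^{2}$.

\begin{defi}
A \emph{Jordan realiser} is a functional $\J$ whose domain is the set of functions $f:[0,1]\to\R$ of bounded variation, such that $\J(f)$ is a pair $(g,h)$ of non-decreasing functions with $f=g-h$. The \emph{canonical} one is $\J_{0}(f)=(P_{f},P_{f}-f)$, where
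\[\textstyle
P_{f}(x)=\sup\big\{\sum_{i<m}\max(0,f(t_{i+1})-f(t_{i})) : 0=t_{0}<\dots<t_{m}=x\big\}.
\]
\end{defi}
Thus $\J$ has no values outside this domain, and it depends on $f$ and not on a presentation of $f$. Otherwise $\exists^{3}$ could simply be hidden in $\J$.

\subsubsection{Computations relative to $\Ob$}\label{config}
Fix an oracle $F$ and let $Y$ range over total type two functionals. A \emph{configuration} $c$ is an index together with a list of arguments, each of which is a number, an element of $\N^{\N}$, or a symbol for $\Ob$, $F$, or $Y$. Configurations are coded in $\N^{\N}$. We write $[c]^{Y}$ for the value of $c$, and omit $Y$ when it is fixed or absent. A configuration to which one of S1-S9 applies has one of four forms.
\begin{enumerate}
\item[(K1)] Initial (S1-S3, S7): the value is read off from $c$ alone.
\item[(K2)] Composition (S4-S6, S9): $[c]\simeq[c_{b}]$, where $b=[c']$. For a scheme with one premise, we let $c'$ be a fixed initial configuration.
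\item[(K3)] Type two application (S8): $[c]\simeq H(\lambda k^{0}.[c_{k}])$, where $H$ is $F$ or $Y$.
\item[(K4)] Type three application (S8): $[c]\simeq\Ob(\lambda x^{1}.[c_{x}])$.
\end{enumerate}
The form of $c$ and the configurations $c',c_{b},c_{k},c_{x}$ depend recursively on $c$ and the subscript, and do not depend on $F$ or $Y$. The \emph{immediate subcomputations} of $c$ are $c'$ and $c_{[c']}$ in (K2), all $c_{k}$ in (K3), and all $c_{x}$ in (K4). They must all converge for $c$ to converge.

The relation $[c]^{Y}=a$ is the least one closed under these clauses. It is single-valued, and each convergent computation has an ordinal rank above the ranks of its immediate subcomputations. By the recursion theorem, $(c,Y)\mapsto[c]^{Y}$ is computable in $\Ob+F$.

\section{Main results}\label{main}
We proceed in four steps.
\begin{itemize}
\item Every Jordan realiser is $\Ob$ plus a type two functional (Section \ref{s1}).
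\item Theorem \ref{NS} can be sharpened to an equivalence (Section \ref{s2}).
\item The strength of $\J_{0}+\Su^{2}_{k}$ is determined under $\PD$, as is the comprehension that it provably yields in $\ZFC$ (Section \ref{s3}).
\item The functional $\OC$ is not computable in $\J_{0}$ and a Borel oracle (Section \ref{s4}).
\end{itemize}

\subsection{Jordan realisers and the functional $\Ob$}\label{s1}
We reduce arbitrary Jordan realisers to $\Ob$. Lemma \ref{least} is the recursion behind Theorem \ref{NS}, and item (a) of Theorem \ref{reduce} is from \cite{betwixt,basic}. We include the proofs because we need them in $\ZF$.

\begin{lemma}[$\ZF$]\label{least}
Let $\prec$ be a linear ordering of $[0,1]$. Given $A\subseteq[0,1]$ that is well-ordered by $\prec$, the combination of $\Ob$, $\prec$, and $\exists^{2}$ decides whether $A$ is empty and, if it is not, finds the least element.
\end{lemma}
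\begin{proof}
By the recursion theorem, define
\[
E(t)\simeq\Ob(\{x : x\in A\wedge x\prec t\wedge E(x)=0\}),
\]
where the conjunction is evaluated from left to right. By induction along $A$, the value $E(t)$ is defined for all $t\in A$, and is $0$ exactly when $t$ is least in $A$. Now apply $\Ob$ and its selector to $\{t\in A:E(t)=0\}$.
\end{proof}

\begin{thm}[$\ZF$]\label{reduce}
Given $\exists^{2}$, the following hold.
\begin{enumerate}
\item[(a)] Every Jordan realiser computes $\Ob$, and $\Ob$ computes $\J_{0}$.
\item[(b)] For every Jordan realiser $\J$ there is a total type two functional $G_{\J}$ such that $\J$ and $\Ob+G_{\J}$ are computable in each other.
\end{enumerate}
\end{thm}
\begin{proof}
Let $X$ have at most one element, and apply $\J$ to the characteristic function of $\iota[X]$, obtaining $(g,h)$. By \cite[Lemma 3.3]{betwixt}, $\exists^{2}$ computes a sequence containing all discontinuities of $g$ and $h$. Then $X\neq\emptyset$ if and only if some term of this sequence lies in $\iota[X]$. So $\J$ computes $\Ob$.

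Call $z\in\N^{\N}$ a \emph{table} if it codes a sequence $(x_{i},v_{i})_{i\in\N}$ in $[0,1]\times\R$ such that
\begin{itemize}
\item the $x_{i}$ include all rationals in $[0,1]$, and $x_{i}=x_{j}$ implies $v_{i}=v_{j}$;
\item the sums $\sum_{l<m}|v_{i_{l+1}}-v_{i_{l}}|$ with $x_{i_{0}}<\dots<x_{i_{m}}$ are bounded.
\end{itemize}
Being a table is arithmetical. Given a table $z$, put $f_{z}(x_{i})=v_{i}$. At an unlisted point $x$, let $f_{z}(x)$ be the limit of $f_{z}(q)$ as rational $q$ increases to $x$. This limit exists by the second condition. In any partition, the unlisted interior points can be replaced by rationals slightly to their left, with an arbitrarily small change in the values of $f_{z}$. Hence $f_{z}$ has bounded variation, and $P_{f_{z}}(x)$ is a supremum over partitions that use only listed points and $x$. So $f_{z}$ and $\J_{0}(f_{z})$ are computable in $z$ and $\exists^{2}$.

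Now let $f$ have bounded variation. Its one-sided limits exist and can be computed along the rationals. For each $k$, the set of points where $f$ differs from a one-sided limit by more than $2^{-k}$ is finite. Repeated use of Lemma \ref{least}, for the usual ordering, lists this set. So $\Ob+\exists^{2}$ computes a sequence containing all discontinuities of $f$ and all rationals in $[0,1]$. Adding the values of $f$ gives a table $z(f)$ with $f_{z(f)}=f$. This proves (a).

For (b), let $G_{\J}(z,\cdot)$ be $\J(f_{z})$ if $z$ is a table, and zero otherwise. Then $G_{\J}$ is total and computable in $\J+\exists^{2}$, and $\J(f)=G_{\J}(z(f),\cdot)$.
\end{proof}

\subsection{Computing a choice functional from Jordan realisers}\label{s2}
We prove the converse of Theorem \ref{NS}. The main point is that an algorithm relative to $\Ob$ can only distinguish two inputs if one can \emph{find} an argument at which they differ. In the language of proof theory, the algorithm has a computable witness for the axiom of extensionality (compare \cite{howard}). Computations from $\Ob$ on two different inputs are also compared in \cite[\S3.4]{basic}, for another purpose.

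\begin{thm}[$\ZF$]\label{ext}
Let $F$ be an oracle. There is a partial functional $D$, computable in $\Ob+F$, such that whenever $[c]^{Y}$ and $[c]^{Z}$ are defined and different, $D(c,Y,Z)$ is an element $u\in\N^{\N}$ with $Y(u)\neq Z(u)$.
\end{thm}
\begin{proof}
We define $D$ by the recursion theorem, according to the form of $c$. We suppress the arguments $Y,Z$, and explain each step under the hypothesis that $[c]^{Y}$ and $[c]^{Z}$ are defined and different. This hypothesis excludes (K1).

In case (K2), compute $[c']^{Y}$ and $[c']^{Z}$. If they differ, return $D(c')$. If both equal $b$, then $[c_{b}]^{Y}\neq[c_{b}]^{Z}$, and we return $D(c_{b})$.

In case (K3), the functions $u=\lambda k.[c_{k}]^{Y}$ and $v=\lambda k.[c_{k}]^{Z}$ are total, and $\exists^{2}$ decides whether they are equal. If $u\neq v$, return $D(c_{k})$ for the least $k$ with $u(k)\neq v(k)$. If $u=v$, the functional being applied cannot be $F$, since the results differ. Hence $Y(u)\neq Z(u)$, and we return $u$.

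In case (K4), one of the sets $\{x:[c_{x}]^{Y}\neq0\}$ and $\{x:[c_{x}]^{Z}\neq0\}$ is empty and the other is a singleton. Use $\Ob$ to see which is the singleton and to compute its element $x$. Then $[c_{x}]^{Y}\neq[c_{x}]^{Z}$, and we return $D(c_{x})$.

Each recursive call is made on a configuration that again satisfies the hypothesis and is an immediate subcomputation of $c$ relative to $Y$. By induction on the rank of $[c]^{Y}$, the algorithm terminates with a correct output.
\end{proof}

It follows that deciding emptiness is never easier than finding an element.

\begin{cor}[$\ZF$]\label{select}
Let $F$ be an oracle and let $\Gamma$ be any class of subsets of $\N^{\N}$ with $\emptyset\in\Gamma$. Then $\Ob+F$ computes $\Omega_{\Gamma}$ if and only if it computes a selector for $\Gamma$.
\end{cor}
\begin{proof}
Given a selector, test whether its output lies in the input set. Conversely, let $[c]^{X}=\Omega_{\Gamma}(X)$ for all $X\in\Gamma$. If $[c]^{X}=0$, output the zero function. Otherwise $[c]^{X}\neq[c]^{\emptyset}$, and $D(c,X,\emptyset)$ is an element of $X$.
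\end{proof}

We can now prove the main theorem.

\begin{thm}[$\ZF$]\label{mainthm}
Let $\J$ be any Jordan realiser.
\begin{enumerate}
\item[(a)] For any oracle $F$, the combination $\J+F$ computes $\exists^{3}$ if and only if it computes a choice functional. In that case, $[0,1]$ has a well-ordering that is definable from $\J$ and $F$.
\item[(b)] There is an oracle $F$ such that $\J+F$ computes $\exists^{3}$ if and only if $[0,1]$ can be well-ordered.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{reduce}, $\J+F$ is equivalent to $\Ob+(G_{\J}+F)$. The equivalence in (a) is therefore Corollary \ref{select} for the class of all sets.

Let $\nu$ be a choice functional computable in $\J+F$. Following Zermelo \cite{zermelo}, put
\[
x_{\alpha}=\nu\big([0,1]\setminus\{x_{\beta}:\beta<\alpha\}\big)
\]
for as long as the set on the right is non-empty. The $x_{\alpha}$ are distinct, so by Hartogs' theorem the recursion stops, and it has then listed all of $[0,1]$. The resulting well-ordering is definable from $\nu$, and hence from $\J$ and $F$.

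This also gives the forward direction of (b). For the reverse direction, let $F$ be the join of $\exists^{2}$ and a well-ordering, and apply Lemma \ref{least} to $\iota[X]$ for arbitrary $X\subseteq\N^{\N}$.
\end{proof}

Consequently, $\ZFC$ cannot supply a definable substitute for the well-ordering.

\begin{cor}\label{cohen}
In the extension of $L$ by $\aleph_{1}$ Cohen reals, $\J_{0}+F$ does not compute $\exists^{3}$ for any oracle $F$ that is definable from ordinals and reals. In particular, if $\ZFC$ is consistent, the statement `$\J_{0}+\Su^{2}_{1}$ computes $\exists^{3}$' is independent of $\ZFC$.
\end{cor}
\begin{proof}
Suppose that $\J_{0}+F$ computes $\exists^{3}$, where $F$ is definable from ordinals and a real $r$. By Theorem \ref{mainthm}, so is a well-ordering of $[0,1]$, and hence so is every real. But $r$ lies in the extension $N$ of $L$ by a countable initial segment of the Cohen reals. The remaining forcing is weakly homogeneous, so every real definable from ordinals and $r$ lies in $N$. The next Cohen real is not in $N$, a contradiction. For independence, recall that the statement holds if $\VL$ \cite{uncount,betwixt}.
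\end{proof}

\begin{rem}
The proof of Theorem \ref{ext} only uses that $\Ob$ computes its own selector, and it does so only in case (K4). It therefore applies to every structure functional that computes its own selector given $\exists^{2}$, such as $\OC$ \cite{open} and the functional $\Omega_{\mathbf{\Delta}}$ of \cite{ambi}. These too compute $\exists^{3}$ from an oracle only if the reals can be well-ordered.
\end{rem}

\subsection{Jordan realisers and the projective hierarchy}\label{s3}
We determine the strength of $\J_{0}+\Su^{2}_{k}$, which by Theorem \ref{reduce} is that of $\Ob+\Su^{2}_{k}$.

Fix $n\geq0$, write $\Pi=\Pi^{1}_{2n+1}$ and $\Delta=\Delta^{1}_{2n+1}$, and assume $\PD$ if $n>0$. We use the following results from \cite{mosch}, which relativise to any real.
\begin{enumerate}
\item[(D1)] Every $U\in\Pi$ has a \emph{$\Pi$-norm}. This is an ordinal-valued map $\varphi$ on $U$ such that the relation
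\[
u<^{*}v\iff u\in U\wedge(v\notin U\vee\varphi(u)<\varphi(v))
\]
and its non-strict version $\leq^{*}$ are in $\Pi$ (4B.2, 6B.2).
\item[(D2)] The class $\Pi$ is closed under the quantifier $\exists x\in\Delta(y)$ (4D.3).
\item[(D3)] Every relation in $\Pi$ is uniformised by one in $\Pi$ (4E.4, 6C.5).
\item[(D4)] If $n>0$, every subset of $\N^{\N}$ in $\Delta$ has the form $\pi[P]$, where $P\subseteq\N^{\N}$ is $\Pi^{1}_{2n}$ and $\pi$ is recursive and injective on $P$ (6E.14).
\end{enumerate}

First, we prove an upper bound. For later use we allow a closed set as input. For $p\in\N^{\N}$, let $X_{p}$ be the set of $x\in2^{\N}$ such that $p(\overline{x}k)=1$ for all $k$. The proof uses the method of Moschovakis' norm induction theorem \cite[\S7C]{mosch}. For $n=0$, it recovers the hyperarithmetical bound for $\Ob$ from \cite{basic,open}.

\begin{lemma}\label{upper}
Let $F$ be an oracle whose graph is in $\Delta$. Then
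\[
T=\{(c,p,a):[c]^{X_{p}}=a\}
\]
is in $\Pi$. Moreover, $T$ has a $\Pi$-norm $\varphi$ such that $\varphi(d,p,b)<\varphi(c,p,a)$ whenever both triples are in $T$ and $d$ is an immediate subcomputation of $c$ relative to $X_{p}$. The same holds relative to any real.
\end{lemma}
\begin{proof}
Let $w=(c,p,a)$ and let $A$ be a set of such triples. Write $A(d,b)$ for $(d,p,b)\in A$. Define $\Theta(w,A)$ according to the form of $c$, as follows.
\begin{enumerate}
\item[(K1)] The value of $c$ is $a$.
\item[(K2)] $(\exists b)[A(c',b)\wedge A(c_{b},a)]$.
\item[(K3)] $(\forall k)(\exists b)A(c_{k},b)$, and
\[
(\forall u\in\N^{\N})\big[H(u)=a\vee(\exists k,b)(b\neq u(k)\wedge A(c_{k},b))\big],
\]
where $H$ is $F$ or the characteristic function of $X_{p}$, as $c$ prescribes.
\item[(K4)] $(\forall x)(\exists b)A(c_{x},b)$, and $(\forall x,x')[x=x'\vee A(c_{x},0)\vee A(c_{x'},0)]$, and
\[
\big[a=0\wedge(\forall x)A(c_{x},0)\big]\vee\big[a=1\wedge(\exists x\in\Delta(c,p))(\exists b>0)A(c_{x},b)\big].
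\]
\end{enumerate}
If $c$ has none of these forms, $\Theta(w,A)$ is false. The set $A$ occurs only positively. By (D2), substituting a $\Pi$ relation for $A$ yields a $\Pi$ relation. Since $T$ is single-valued, inspection of the clauses gives:
\begin{enumerate}
\item[$(*)$] if $A\subseteq T$ and $\Theta(w,A)$, then $w\in T$, and $A$ contains every immediate subcomputation of $w$ with its value.
\end{enumerate}

Let $U(i,e,w)$ be a $\Pi$ relation that is universal, in the index $i\in\N$, for $\Pi$ relations of $(e,w)$ with $e\in\N$. Fix a $\Pi$-norm on $U$. There is $i$ such that for all $e$ and $w$,
\[
U(i,e,w)\iff\Theta\big(w,\{w':(e,e,w')<^{*}(e,e,w)\}\big).
\]
Put $R=\{w:U(i,i,w)\}$, with the inherited $\Pi$-norm $\varphi$. Then
\begin{equation}\label{fix}
w\in R\iff\Theta(w,\{w':w'<^{*}w\}).
\end{equation}
By induction on $\varphi$, \eqref{fix} and $(*)$ show that $R\subseteq T$ and that immediate subcomputations of members of $R$ have smaller norm.

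It remains to prove $T\subseteq R$, which we do by induction on computations. Let $w=(c,p,a)\in T$, and assume its immediate subcomputations, with their values, are in $R$. We claim that $\Theta(w,R)$ holds. This is immediate except in case (K4) with $a=1$, where the unique $x$ with $[c_{x}]^{X_{p}}\neq0$ must be shown to lie in $\Delta(c,p)$. We have
\[
x(k)=m\iff(\forall x')\big[(c_{x'},p,0)\in R\vee x'(k)=m\big].
\]
So the graph of the total function $x$ is in $\Pi(c,p)$, and hence in $\Delta(c,p)$. This proves the claim. If $w\notin R$, then $\{w':w'<^{*}w\}=R$, and \eqref{fix} yields $w\in R$ after all. Hence $w\in R$.
\end{proof}

Second, the upper bound is attained. The first step of the following proof extends the argument for $n=1$ from \cite{uncount}.

\begin{thm}[$\PD$]\label{pd}
Let $n\geq1$ and $k\in\{2n-1,2n\}$. A subset of $\N^{\N}$ is semi-computable in $\J_{0}+\Su^{2}_{k}$ if and only if it is $\Pi^{1}_{2n+1}$, and computable in $\J_{0}+\Su^{2}_{k}$ if and only if it is $\Delta^{1}_{2n+1}$. In particular, $\J_{0}+\Su^{2}_{k}$ computes $\Su^{2}_{l}$ if and only if $l\leq2n$.
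\end{thm}
\begin{proof}
We work with $\Ob$. The graph of $\Su^{2}_{k}$ is $\Delta^{1}_{2n+1}$, so both forward implications follow from Lemma \ref{upper}. They also cover $\J_{0}$ itself, because a call to $\J_{0}$ can be simulated by $\Ob+\exists^{2}$ with exactly the same domain, as we check at the end.

By (D3), any $\Sigma^{1}_{2n}$ set can be written as $\{x:(\exists y)Q(x,y)\}$, where $Q$ is $\Pi^{1}_{2n-1}$ and each $x$ has at most one witness $y$. Applying $\Ob$ to $\{y:Q(x,y)\}$ decides membership. So $\Su^{2}_{2n}$ is computable.

Next, consider $\{x:(\forall y)Q(x,y)\}$ with $Q\in\Sigma^{1}_{2n}$. Let $t(x,y)$ be $0$ if $Q(x,y)$ holds and undefined otherwise. Then $\Ob(\lambda y.t(x,y))$ converges exactly when $(\forall y)Q(x,y)$. So every $\Pi^{1}_{2n+1}$ set is semi-computable. The same set is the domain of $x\mapsto\J_{0}(f_{x})$, where $f_{x}$ is the zero function computed by calling $t(x,\iota^{-1}(s))$ at each $s$ in the range of $\iota$.

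If $A$ is $\Delta^{1}_{2n+1}$, write $A=\pi[P]$ as in (D4). Then $\Ob(\{y\in P:\pi(y)=x\})$ decides whether $x\in A$. The last assertion of the theorem follows, since the complete $\Sigma^{1}_{l}$ set is not $\Delta^{1}_{2n+1}$ for $l>2n$.

Finally, we check the simulation, which matters only for exact domains. Suppose $\J_{0}$ is called on $\lambda u.[d_{u}]$. The simulation first evaluates $\Ob(\lambda u.0\cdot[d_{u}])$, which converges exactly when the argument is total. Applying $\Ob$ in the same way to a term that diverges on failure tests any universal statement whose matrix is decidable. We use this to test that the argument codes a function $f:[0,1]\to\R$. We then run the algorithm of Theorem \ref{reduce} to obtain $z(f)$, and test that $z(f)$ is a table and that $f(s)=f_{z(f)}(s)$ for all $s$. All of this converges exactly when $f$ has bounded variation, and we then return $\J_{0}(f_{z(f)})$.
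\end{proof}

Third, without determinacy even these gains are not provable.

\begin{thm}\label{collapse}
Let $G$ be generic over $L$ for collapsing $\omega_{1}^{L}$ to $\omega$. In $L[G]$, the combination $\J_{0}+\Su^{2}_{k}$ computes $\Su^{2}_{l}$ if and only if $l\leq k$ or $(k,l)=(1,2)$. If $\ZFC$ is consistent, these are therefore exactly the cases provable in $\ZFC$.
\end{thm}
\begin{proof}
The listed cases hold in $\ZFC$ by \cite{uncount,betwixt}. For $k=0$, no other case holds, by Lemma \ref{upper} with $n=0$. Since $\Su^{2}_{2}$ computes $\Su^{2}_{1}$, it suffices to show in $L[G]$ that for $k\geq2$, every $g\in\N^{\N}$ computable in $\Ob+\Su^{2}_{k}$ is $\Delta^{1}_{k+1}$. Indeed, $\Su^{2}_{k+1}$ computes a subset of $\N$ that is not $\Delta^{1}_{k+1}$.

Let $F=\Su^{2}_{k}$ and $M=\N^{\N}\cap L$. The set $M$ is countable, and by weak homogeneity it is exactly the set of ordinal definable elements of $\N^{\N}$. For $c\in M$, define $[c]_{M}$ inductively by (K1)-(K4), with two changes. In (K3), the argument of $F$ must lie in $M$. In (K4), $x$ ranges over $M$ only. The resulting relation is single-valued.

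We show by induction on computations that $c\in M$ and $[c]=a$ imply $[c]_{M}=a$. Cases (K1) and (K2) are clear. In (K3), the function $\lambda j.[c_{j}]$ is ordinal definable, so it lies in $M$. In (K4), we have $c_{x}\in M$ for $x\in M$. If the set $\{x:[c_{x}]\neq0\}$ has an element, that element is unique, hence ordinal definable, hence in $M$. So restricting $x$ to $M$ does not change the answer.

Let $z$ enumerate $M$ as $(z_{j})_{j\in\N}$ and let $s(j)=F(z_{j})$. If configurations are represented by their positions in $z$, the relation $[c]_{M}=a$ is given by a positive inductive definition on $\N$ that is arithmetical in $z,s$. It is therefore $\Pi^{1}_{1}$ in $z,s$, uniformly. Since $M$ is $\Sigma^{1}_{2}$, the statement that $z$ enumerates $M$ is a conjunction of a $\Sigma^{1}_{2}$ and a $\Pi^{1}_{2}$ formula. The statement $(\forall j)(s(j)=F(z_{j}))$ is $\Sigma^{1}_{k+1}$.

Now let $g(m)=[c(m)]$, where $m\mapsto c(m)$ is recursive. Then $g(m)=a$ if and only if there are $z,s$ as above for which $[c(m)]_{M}=a$. For $k\geq2$ this is $\Sigma^{1}_{k+1}$. As $g$ is total, it is $\Delta^{1}_{k+1}$.
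\end{proof}

\subsection{Jordan realisers and closed sets}\label{s4}
We show that $\J_{0}$ and a sufficiently regular oracle do not compute $\OC$. Corollary \ref{select} does not help here, as closed sets have leftmost elements. We use Baire category instead.

Let $\K$ be the Polish space of non-empty closed subsets of $2^{\N}$. For $m\in\N$ and non-empty $S\subseteq2^{m}$, put
\[
U_{S}=\{K\in\K:\{\overline{x}m:x\in K\}=S\}.
\]
These clopen sets form a base, and $\K$ is homeomorphic to Cantor space. We need three elementary facts.
\begin{enumerate}
\item[(U1)] Each $U_{S}$ is closed under binary unions.
\item[(U2)] The map $(K,L)\mapsto K\cup L$ is continuous and open. Hence preimages of meagre sets are meagre, and preimages of sets with the Baire property have that property.
\item[(U3)] For each $u\in\N^{\N}$, the set $\{K\in\K:u\in K\}$ is nowhere dense.
\end{enumerate}
For (U2), note that the map sends $U_{S}\times U_{S'}$ onto $U_{S\cup S'}$ when $S,S'\subseteq2^{m}$. To see that it is onto, intersect a given set with the clopen sets determined by $S$ and $S'$.

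We also use the Kuratowski-Ulam theorem \cite[8.41]{kechris}: a subset of $\K^{2}$ with the Baire property is meagre if and only if comeagre many of its sections are meagre. Below, $X$ ranges over closed subsets of $2^{\N}$, including $\emptyset$, and $K,L$ range over $\K$.

\begin{defi}\label{tame}
An oracle $F$ is \emph{tame} if there are ordinals $\rho(c,X)$, defined exactly when $[c]^{X}$ converges, with the following properties.
\begin{itemize}
\item If $d$ is an immediate subcomputation of $c$ relative to $X$, then $\rho(d,X)<\rho(c,X)$.
\item For all $c$, $X$, $a\in\N$, and ordinals $\alpha$, the following sets have the Baire property:
\begin{gather*}
\{K:[c]^{X\cup K}=a\},\qquad\{K:\rho(c,X\cup K)<\alpha\},\\
\{(K,L):\rho(c,X\cup K)\leq\rho(c,X\cup L)\}.
\end{gather*}
\end{itemize}
An inequality is understood to imply that its terms are defined.
\end{defi}

\begin{lemma}\label{istame}
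An oracle $F$ is tame in each of the following cases.
\begin{enumerate}
\item[(a)] $F$ is Borel.
\item[(b)] $\PD$ holds and $F$ is projective.
\item[(c)] $F$ is definable from ordinals and reals, and all sets of reals so definable have the Baire property.
\end{enumerate}
\end{lemma}
\begin{proof}
For (c), let $\rho$ be the usual rank. All sets in Definition \ref{tame} are then definable from ordinals and reals.

For (a) and (b), apply Lemma \ref{upper} relative to a suitable real, with $n=0$ in case (a). Let $p(X)$ be the characteristic function of the set of finite sequences with an extension in $X$, and put $\rho(c,X)=\varphi(c,p(X),[c]^{X})$. The map $K\mapsto p(X\cup K)$ is continuous, so the first and third sets in Definition \ref{tame} are $\boldsymbol{\Pi}^{1}_{2n+1}$. The second set is either $\{K:[c]^{X\cup K}\text{ converges}\}$ or $\{K:\rho(c,X\cup K)<\rho(c,X\cup L)\}$, where $L$ gives the least value $\geq\alpha$. So it is $\boldsymbol{\Pi}^{1}_{2n+1}$ as well. Such sets have the Baire property, outright for $n=0$ and by $\PD$ otherwise \cite[21.6, 38.17]{kechris}.
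\end{proof}

Next, we need the standard argument on well-ordered unions of meagre sets \cite[8.49]{kechris}.

\begin{lemma}\label{union}
Let $F$ be tame and fix $c$ and $X$. Let $B\subseteq\{K:[c]^{X\cup K}\text{ converges}\}$ have the Baire property. If $B_{\beta}=\{K\in B:\rho(c,X\cup K)=\beta\}$ is meagre for every $\beta$, then $B$ is meagre.
\end{lemma}
\begin{proof}
Otherwise, let $\gamma$ be least such that $B'=\bigcup_{\beta<\gamma}B_{\beta}$ is non-meagre. By tameness, $B'$ has the Baire property, as does
\[
W=\{(K,L)\in B'\times B':\rho(c,X\cup K)\leq\rho(c,X\cup L)\}.
\]
For $L\in B_{\beta}$ with $\beta<\gamma$, the section $\{K:(K,L)\in W\}$ is $B_{\beta}\cup\bigcup_{\delta<\beta}B_{\delta}$, which is meagre. By Kuratowski-Ulam, $W$ is meagre, and so is its transpose. These two sets cover $B'\times B'$. So $B'$ is meagre, a contradiction.
\end{proof}

The next theorem says that adding a generic closed set to the input cannot change the value of a computation. Its last case adapts the familiar fact, going back to Solovay \cite{solovay}, that a real common to two mutually generic extensions lies in the ground model.

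\begin{thm}\label{generic}
Let $F$ be tame and let $[c]^{X}$ converge. Then the set
\[
E(c,X)=\{K\in\K:[c]^{X\cup K}\text{ converges and differs from }[c]^{X}\}
\]
is meagre.
\end{thm}
\begin{proof}
Let $E_{\alpha}(c,X)$ and $E_{<\alpha}(c,X)$ be the sets of $K\in E(c,X)$ for which $\rho(c,X\cup K)$ is equal to $\alpha$ and less than $\alpha$, respectively. All these sets have the Baire property. By Lemma \ref{union}, it suffices to prove that $E_{\alpha}(c,X)$ is meagre. We do so by induction on $\alpha$, for all convergent pairs $(c,X)$ simultaneously. The induction hypothesis and Lemma \ref{union} give:
\begin{equation}\label{IH}
E_{<\alpha}(d,X')\text{ is meagre whenever }[d]^{X'}\text{ converges}.
\end{equation}
Put $B=E_{\alpha}(c,X)$. For $K\in B$, every immediate subcomputation $d$ of $c$ relative to $X\cup K$ satisfies $\rho(d,X\cup K)<\alpha$.

In case (K1), $B$ is empty.

In case (K2), let $b=[c']^{X}$. If $K\in B\setminus E_{<\alpha}(c',X)$, then $[c']^{X\cup K}=b$, and therefore $K\in E_{<\alpha}(c_{b},X)$. So $B$ is meagre by \eqref{IH}.

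In case (K3), let $u=\lambda k.[c_{k}]^{X}$. If $K\in B$ lies in none of the sets $E_{<\alpha}(c_{k},X)$, then the argument computed relative to $X\cup K$ is also $u$. Since the values differ, the functional being applied is the input set, and $u\in K$. So $B$ is meagre by \eqref{IH} and (U3).

In case (K4), suppose first that $[c_{x}]^{X}\neq0$ for some $x$, so that $[c]^{X}=1$. For $K\in B$ we have $[c]^{X\cup K}=0$, and hence $[c_{x}]^{X\cup K}=0$. So $B\subseteq E_{<\alpha}(c_{x},X)$ is meagre.

It remains to treat case (K4) when $[c_{x}]^{X}=0$ for all $x$. For each $K\in B$ there is then a unique $y(K)\in\N^{\N}$ with $[c_{y(K)}]^{X\cup K}\neq0$. Each set $\{K\in B:y(K)(k)=m\}$ has the Baire property. Indeed, it consists of those $K\in B$ for which a configuration computing
\[
\Ob(\{x:[c_{x}]\neq0\wedge x(k)=m\})
\]
has value $1$ relative to $X\cup K$.

Assume that $B$ is not meagre. Then it is comeagre in some $U=U_{S}$. By (U1) and (U2), the symmetric set
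\[
V=\{(K,L)\in U^{2}:K,\ L,\ K\cup L\in B\}
\]
is comeagre in $U^{2}$. By (U2) and the previous paragraph, the set
\[
N=\{(K,L)\in V:y(K\cup L)\neq y(K)\}
\]
has the Baire property. Let $(K,L)\in N$ and put $d=c_{y(K)}$. Then $[d]^{X\cup K}\neq0$, whereas $[d]^{X\cup K\cup L}=0$ by the uniqueness of $y(K\cup L)$. Also $\rho(d,X\cup K\cup L)<\alpha$, because $K\cup L\in B$. Thus, for $K\in B$,
\[
\{L:(K,L)\in N\}\subseteq E_{<\alpha}(c_{y(K)},X\cup K),
\]
and the right-hand side is meagre by \eqref{IH}. For $K\notin B$ the section is empty. By Kuratowski-Ulam, $N$ and its transpose are meagre. Hence
\[
y(K)=y(K\cup L)=y(L)
\]
for comeagre many $(K,L)\in U^{2}$. By Kuratowski-Ulam again, there is a single $x$ such that $L\in B$ and $y(L)=x$ for comeagre many $L\in U$. Since $[c_{x}]^{X}=0$, all these $L$ belong to $E_{<\alpha}(c_{x},X)$. This contradicts \eqref{IH} and the Baire category theorem.
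\end{proof}

Finally, we obtain the separation asked for in \cite{open}.

\begin{cor}\label{separate}
If $F$ is tame, in particular if $F$ is Borel, then neither $\Ob+F$ nor $\J_{0}+F$ computes $\OC$. Hence, given $\exists^{2}$, the functional $\Ob$ is strictly weaker than $\OC$.
\end{cor}
\begin{proof}
If $[c]^{X}=\OC(X)$ for all closed $X$, then $E(c,\emptyset)=\K$, contradicting Theorem \ref{generic}. The claim for $\J_{0}$ follows from Theorem \ref{reduce}. Lastly, $\OC$ computes $\Ob$, because a recursive injection of $\N^{\N}$ into $2^{\N}$ sends sets with at most one element to closed sets.
\end{proof}

By the first cluster theorem of \cite{open}, it follows that $\J_{0}+\exists^{2}$ does not compute suprema of upper semi-continuous functions, although it computes suprema of functions of bounded variation \cite{betwixt}. Moreover, Shelah \cite{shelah} showed that the Baire property for all sets of reals definable from ordinals and reals is consistent relative to $\ZFC$. By Lemma \ref{istame}(c), it is therefore consistent that no definable oracle can replace the well-ordering in Theorem \ref{NS}, even when $\exists^{3}$ is weakened to $\OC$.

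\begin{thebibliography}{99}

\bibitem{HB} D. Hilbert and P. Bernays, \emph{Grundlagen der Mathematik II}, 2nd ed., Springer, 1970.

\bibitem{howard} W. A. Howard, \emph{Hereditarily majorizable functionals of finite type}, in: A. S. Troelstra (ed.), Metamathematical Investigation of Intuitionistic Arithmetic and Analysis, Lecture Notes in Math. 344, Springer, 1973, 454--461.

\bibitem{jordan} C. Jordan, \emph{Sur la s\'erie de Fourier}, C. R. Acad. Sci. Paris 92 (1881), 228--230.

\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Math. 156, Springer, 1995.

\bibitem{kleene} S. C. Kleene, \emph{Recursive functionals and quantifiers of finite types I}, Trans. Amer. Math. Soc. 91 (1959), 1--52.

\bibitem{LN} J. Longley and D. Normann, \emph{Higher-Order Computability}, Springer, 2015.

\bibitem{mosch} Y. N. Moschovakis, \emph{Descriptive Set Theory}, 2nd ed., Math. Surveys and Monographs 155, Amer. Math. Soc., 2009.

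\bibitem{uncount} D. Normann and S. Sanders, \emph{On the uncountability of $\mathbb{R}$}, J. Symbolic Logic 87 (2022); arXiv:2007.07560.

\bibitem{betwixt} D. Normann and S. Sanders, \emph{Betwixt Turing and Kleene}, arXiv:2109.01352 (2021).

\bibitem{basic} D. Normann and S. Sanders, \emph{On the computational properties of basic mathematical notions}, J. Logic Comput. 32 (2022); arXiv:2203.05250.

\bibitem{open} D. Normann and S. Sanders, \emph{On some computational properties of open sets}, arXiv:2401.09053 (2024).

\bibitem{ambi} D. Normann and S. Sanders, \emph{On the computational properties of ambivalent sets and functions}, arXiv:2602.05620 (2026).

\bibitem{shelah} S. Shelah, \emph{Can you take Solovay's inaccessible away?}, Israel J. Math. 48 (1984), 1--47.

\bibitem{solovay} R. M. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. 92 (1970), 1--56.

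\bibitem{zermelo} E. Zermelo, \emph{Beweis, da{\ss} jede Menge wohlgeordnet werden kann}, Math. Ann. 59 (1904), 514--516.

\end{thebibliography}
\end{document}
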